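\documentclass[11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}

\title{Branching lines and rigid flats in coarse median spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a quasiisometric embedding into a coarse median space of rank $n$ is uniformly quasimedian on every $n$--flat that branches uniformly along lines in $n$ independent directions. If the codomain is a CAT(0) cube complex, then the image is uniformly close to a flat. This removes the codimension-one hypothesis from a theorem of Bader--Bensaid--Petyt.

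For right-angled Artin groups we determine, from the defining graph, exactly which standard flats and which top-dimensional flats are sent near flats by every quasiisometric embedding of equal rank.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A quasiisometric embedding between spaces of the same rank need not send flats near flats. The plane, for example, embeds in a product of two trees as a cycle of six quadrants. When rigidity does hold, it is caused by the other flats of the domain. The aim of this paper is to find how much they have to branch off a given flat in order to hold it in place.

\subsection{History and motivation}

Top-rank quasiflats lie near finite unions of sectors, orthants or boxes in symmetric spaces and buildings \cite{KL,EF}, in CAT(0) cube complexes \cite{BKS,Hu}, in hierarchically hyperbolic spaces \cite{BHS}, and in coarse median spaces \cite{Bo4}. Many rigidity proofs go on to show that such a union is a single flat. For embeddings, this was done by Fisher--Whyte for symmetric spaces \cite{FW}, and by Bowditch for mapping class groups and products of hyperbolic spaces \cite{Bo3,Bo2}.

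The closest work to ours is that of Bader--Bensaid--Petyt \cite{BBP1}. In a CAT(0) space of asymptotic rank $n$, they call a flat \emph{branching} if it is an intersection of finitely many $n$--flats. A geodesic is \emph{branch-complemented} if it lies in an $n$--flat that is coarsely covered by its branching parallels, and also by the branching parallels of a transverse $(n-1)$--flat. Their main theorem \cite[Thm~10.1]{BBP1} concerns $n$--flats that are \emph{directionally branch-complemented}, that is, spanned by coarsely dense families of such geodesics. It says that a quasiisometric embedding into a finite-dimensional CAT(0) cube complex of asymptotic rank $n$ sends these near flats. For uniform control of lower-dimensional flats and of orthants, they also require the geodesics to be intersections of such $n$--flats \cite[Thms~10.3,~10.7, Cor.~10.4]{BBP1}.

Two sequels go further for right-angled Artin groups. The first gives a weaker sufficient condition for top-dimensional standard flats \cite[\S8]{BBP2}, and handles all 2--flats when the graph is triangle-free and has no star component \cite[Thm~A]{BBP2}. The second characterises embeddability in a product of $n$ hyperbolic spaces, assuming for $n>2$ that the graph is \emph{branch-graded} \cite[Thm~B]{BBP3}.

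\subsection{Main results}

Our domain $X$ is any metric space, and our codomain $Y$ is a coarse median space of rank at most $n$. Examples of $Y$ are finite-dimensional CAT(0) cube complexes of asymptotic rank at most $n$ (see \cite[Prop.~2.18]{BBP1} and \cite{MP}), and mapping class groups of complexity $n$ \cite{Bo1}. We write $A^{+R}$ for the $R$--neighbourhood of $A$.

\begin{definition}\label{def:branching}
Fix $\kappa\ge1$ and a function $\rho\colon[0,\infty)\to[0,\infty)$. A subset $H\subset X$ is \emph{$(\kappa,\rho)$--branching} if there are at most $\kappa$ images $F_l$ of $\kappa$--quasiisometric embeddings $\R^n\to X$ such that $H\subset\bigcap_lF_l^{+\kappa}$, and $\bigcap_lF_l^{+R}\subset H^{+\rho(R)}$ for all $R$.
\end{definition}

Call a map $\R^k\to Y$ \emph{$D$--straight} if it is $D$--quasimedian and has $D$--coarsely convex image (see Section~\ref{sec:prelim}). Our first result says that branching along lines is enough.

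\begin{mthm}\label{A}
Let $f\colon X\to Y$ be a $q$--quasiisometric embedding, and let $e\colon\R^n\to X$ be a $\kappa$--quasiisometric embedding that sends every axis-parallel line to a $(\kappa,\rho)$--branching set. Then $fe$ is $D$--straight, where $D=D(n,q,\kappa,\rho,Y)$.

If $Y$ is a finite-dimensional CAT(0) cube complex, then there is a flat $\gamma_1\times\dots\times\gamma_n\subset Y$ such that $fe$ is $D$--close to a product of quasiisometries $\R\to\gamma_i$.
\end{mthm}

For instance, take a triangle and attach a further triangle at each of its vertices. In the resulting right-angled Artin group no standard geodesic is branch-complemented, but Theorem~\ref{A} applies to the flat of the central triangle.

For flats of lower dimension we use the following weakening of being branch-complemented.

\begin{definition}\label{def:pinned}
Let $e\colon\R^n\to X$ be a $\kappa$--quasiisometric embedding. A coordinate subspace $V$ \emph{branches} if $e(x+V)$ is $(\kappa,\rho)$--branching for all $x$. Suppose that a coordinate axis $L$ branches, and that every other axis lies in a coordinate subspace that branches and does not contain $L$. Then any set within Hausdorff distance $\kappa$ of some $e(x+L)$ is \emph{$(\kappa,\rho)$--pinned}.
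\end{definition}

\begin{mthm}\label{B}
The conclusions of Theorem~\ref{A} hold, with a $k$--flat, for every $\kappa$--quasiisometric embedding $e\colon\R^k\to X$ that sends all axis-parallel lines to $(\kappa,\rho)$--pinned sets. If $Y$ is an $n$--dimensional CAT(0) cube complex, then the flat is singular and $D$ does not depend on $Y$.
\end{mthm}

In particular, all coordinate subflats and orthants are sent uniformly close to flats and orthants. If $X$ is an $n$--dimensional CAT(0) cube complex, then branch-complemented geodesics are uniformly pinned (Remark~\ref{rem:compare}). For such $X$, Theorem~\ref{B} therefore contains the results of \cite{BBP1} quoted above, and shows that their stronger hypothesis is not needed. For other domains, Definition~\ref{def:branching} asks for a uniformity that is absent from \cite{BBP1}. This cannot be avoided: Proposition~\ref{prop:example} is a counterexample to \cite[Thm~10.1]{BBP1} in its stated generality, with a domain whose dimension exceeds its rank.

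\medskip

These conditions are sufficient but not necessary, because a flat can inherit rigidity from its neighbours. For right-angled Artin groups we find the exact condition. Let $\Gamma$ be a finite graph with clique number $n$, and let $X_\Gamma$ be the universal cover of the Salvetti complex of $A_\Gamma$. A clique $C$ gives a flat $F_C$ through the identity, whose translates are the \emph{standard flats}. Write $w\preceq v$ if $\st(w)\subset\st(v)$, where $\st$ denotes the closed star.

\begin{definition}
A set $C$ of vertices is \emph{saturated} if $w\in C$ and $w\preceq v$ imply $v\in C$. A vertex $v$ is \emph{bendable} if some set $I\subset\{w\ne v: w\preceq v\}$ of pairwise nonadjacent vertices meets every $n$--clique that contains $v$.
\end{definition}

Say that a flat $F\subset X_\Gamma$ is \emph{rigid} if for all $q$ and all $Y$ of rank at most $n$ there is $D=D(\Gamma,q,Y)$ with the following property. Every $q$--quasiisometric embedding $X_\Gamma\to Y$ sends $F$ to a $D$--coarsely convex set, and this set is within Hausdorff distance $D$ of a flat if $Y$ is a finite-dimensional CAT(0) cube complex. Say that $F$ is \emph{flexible} if some quasiisometric embedding into an $n$--dimensional CAT(0) cube complex sends $F$ to a set at infinite Hausdorff distance from every flat.

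\begin{mthm}\label{C}
Let $\Gamma$ be a finite graph with clique number $n$.
\begin{enumerate}[label=(\arabic*)]
\item A standard flat $gF_C$ is rigid if $C$ is saturated and has no bendable vertex. Otherwise it is flexible.
\item An $n$--flat of $X_\Gamma$ is rigid if it contains no standard geodesic with bendable label. Otherwise it is flexible.
\end{enumerate}
\end{mthm}

When $n=2$, the bendable vertices that lie in edges are the centres of star components. So for finite graphs, part~(2) extends \cite[Thm~A]{BBP2} to all dimensions, with uniform bounds and a converse. In higher dimensions the condition is not local to the flat. In $\mathbb Z\times A_{C_m}$, where $C_m$ is a cycle of length $m\ge4$, all 3--flats are rigid if $m$ is odd, and all are flexible if $m$ is even. We do not classify flats that are neither standard nor top-dimensional.

The same method extends the colouring criterion of \cite[Thm~B]{BBP3} beyond branch-graded graphs.

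\begin{mcor}\label{D}
Suppose that every vertex of $\Gamma$ lies in an $n$--clique, and let $n=n_1+\dots+n_k$. Then $A_\Gamma$ quasiisometrically embeds in a product of coarse median spaces of ranks at most $n_1,\dots,n_k$ if and only if the vertices can be partitioned into $k$ sets, the $i$th containing no $(n_i+1)$--clique. In particular, $A_\Gamma$ embeds in a product of $n$ hyperbolic spaces if and only if $\Gamma$ is $n$--colourable.
\end{mcor}

\subsection{Strategy and main tools in the proofs}

As in \cite{Bo3,BBP1}, we work in asymptotic cones, where Bowditch's quasiflats theorem makes the image of a branching set a finite union of convex sets.

\smallskip\noindent\textbf{Step 1.} We show that two transverse families of such sets always form a product. The case where one family is already flat is \cite[Prop.~7.9]{BBP1}. Our proof is an elementary countability argument, which replaces the separation and measure-theoretic arguments of \cite{BBP1}. A pinned line therefore cannot turn, since a turn would raise the rank.

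\smallskip\noindent\textbf{Step 2.} A connected finite union of coarsely convex sets that is convex in every cone is uniformly coarsely convex. This gives Theorems~\ref{A} and~\ref{B}.

\smallskip\noindent\textbf{Step 3.} For Theorem~\ref{C} we consider a line with the largest possible number of turns. Every nearby line then turns in the same way, which gives a tree pseudometric on the space of these lines. The set $I$ consists of the directions that this tree detects. To choose directions consistently we work down the order $\preceq$; compare the induction in \cite[\S3]{BBP3}.

\subsection*{Outline of the article}

\begin{itemize}
\item Section~\ref{sec:prelim} collects background.
\item Sections~\ref{sec:leaves} and~\ref{sec:back} carry out Steps 1 and 2.
\item Section~\ref{sec:main} proves Theorems~\ref{A} and~\ref{B}.
\item Section~\ref{sec:raag} proves Theorem~\ref{C} and Corollary~\ref{D}.
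\item Section~\ref{sec:example} shows that uniformity of branching is needed.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Fix a nonprincipal ultrafilter $\omega$. Statements about sequences are meant to hold for $\omega$--almost all indices. We often use the following form of Brouwer's theorem: if a continuous map $B(x,R)\to\R^k$ moves points by at most $r$, then its image contains $B(x,R-r)$.

\subsection{Median algebras}

The facts below are standard; see \cite{Bo5,CDH}. Let $(M,\mu)$ be a median algebra, with intervals $[a,b]=\{x:\mu(a,b,x)=x\}$. A \emph{wall} is a partition of $M$ into two nonempty convex sets, its \emph{halfspaces}. A wall \emph{crosses} a set if both halfspaces meet that set. Two walls \emph{cross} if all four intersections of their halfspaces are nonempty.

Disjoint convex sets are separated by a wall, and finitely many pairwise intersecting convex sets have a common point. In particular, no wall crosses two convex sets that meet in exactly one point. The hull of a cube $\{0,1\}^k\subset M$ is the product of the intervals spanned by the edges at one corner. The \emph{rank} $\rk A$ of a convex set is the largest dimension of a cube in $A$. It equals the largest number of pairwise crossing walls that cross $A$.

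A convex set $A$ is \emph{gated} if each $x$ has a \emph{gate} $\pi_A(x)\in A$, lying in $[x,a]$ for all $a\in A$. The walls separating $x$ from $\pi_A(x)$ are those separating $x$ from $A$. Gate maps are homomorphisms and send convex sets to convex sets. The gate map of a nonempty finite intersection of gated sets is the composition of their gate maps. The gate of $x$ on $\Hull\{s_1,\dots,s_r\}$ is
\begin{equation}\label{eq:gate}
\mu(x,s_1,\mu(x,s_2,\dots\mu(x,s_{r-1},s_r)\dots)).
\end{equation}
Gated sets are \emph{parallel} if the same walls cross them.

By a \emph{median space} we mean a complete, connected median metric space of finite rank. Ultralimits of rescaled median spaces of rank at most $n$ are again of this kind. In a median space:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Closed convex sets are gated, and gate maps are the $1$--Lipschitz nearest-point projections.
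\item\label{M2} If $Q$ is closed and convex and $o\in Q$, then the union of the parallels of $Q$ is a closed convex $\ell^1$--product $Q\times Q^\perp$. We take $Q^\perp$ to be the fibre through $o$.
\item\label{M3} The hull of a subset homeomorphic to $\R^k$ has rank at least $k$ \cite[Thm~2.2]{Bo1}.
\item\label{M4} There is a measure on walls such that $d(x,y)$ is the measure of the set of walls separating $x$ from $y$ \cite{CDH}.
\end{enumerate}

\subsection{Coarse median spaces}

A map between metric spaces with ternary operations is \emph{$D$--quasimedian} if it preserves the operations up to error $D$. A \emph{coarse median space of rank at most $n$} is a geodesic space $Y$ with a coarsely Lipschitz operation $\mu\colon Y^3\to Y$ and a function $h$, such that any $p$ points lie within $h(p)$ of the image of an $h(p)$--quasimedian map from a finite median algebra of rank at most $n$ \cite{Bo1}. A subset $A$ is \emph{$D$--coarsely convex} if $\mu(a,b,y)\in A^{+D}$ for all $a,b\in A$ and $y\in Y$. We need two theorems of Bowditch about such a space $Y$.

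\begin{theorem}[{\cite[Thm~2.3]{Bo1}, \cite[Thm~6.9]{Bo3}}]
After a biLipschitz change of metric, every asymptotic cone of $Y$ is a median space of rank at most $n$, whose median is the limit of $\mu$.
\end{theorem}

\begin{theorem}[{\cite[Thm~1.1]{Bo4}}]\label{thm:quasiflats}
For each $q$ there is $N$ such that the image of every $q$--quasiisometric embedding $\R^n\to Y$ is within Hausdorff distance $N$ of a union of at most $N$ \emph{panels}. Here a panel is the image of a product of at most $n$ closed intervals of $\R$, possibly unbounded, under an $N$--quasimedian $N$--quasiisometric embedding.
\end{theorem}

\section{Piecewise convex leaves}\label{sec:leaves}

In this section $\phi\colon\R^k\to M$ is a biLipschitz embedding in a median space. For a subspace $V\subset\R^k$, a \emph{$V$--leaf} is a set $\phi(x+V)$. A set is \emph{$N$--piecewise convex} if it is a union of at most $N$ closed convex sets. The main result is Proposition~\ref{prop:split}, which makes no assumption on the rank.

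\subsection{Splitting}

\begin{lemma}\label{lem:plane}
Let $g\colon[0,1]^2\to\R$ be continuous. Suppose that for each $(x,y)$ there is $\eps>0$ such that $g(x,y)$ lies weakly between $g(x',y)$ and $g(x,y')$ whenever $|x-x'|,|y-y'|<\eps$. Then $g(\cdot,0)$ or $g(0,\cdot)$ is constant.
\end{lemma}

\begin{proof}
Let $S$ be the set of values $c$ for which there is $x_c$ with $g(x_c,0)=c$ and $g(x_c,\cdot)$ nonconstant. We claim that $S$ is countable. Suppose not.

Let $y_c<1$ be maximal such that $g(x_c,\cdot)=c$ on $[0,y_c]$, and let $\eps_c$ be the constant of the hypothesis at $(x_c,y_c)$. There is $y'$ within $\eps_c$ of $y_c$ with $g(x_c,y')\ne c$. After replacing $g$ by $-g$ if necessary, we have $g(x_c,y')>c$ for uncountably many $c$. For these, $g(x',y_c)\le c$ whenever $|x'-x_c|<\eps_c$.

Among these values there are two, $c<c'$, with $|x_c-x_{c'}|$ and $|y_c-y_{c'}|$ both less than $\min\{\eps_c,\eps_{c'}\}$. Then $g(x_{c'},y_c)\le c<c'$, which forces $y_c>y_{c'}$. Hence $g(x_c,y_{c'})=c$. Now $g(x_{c'},y_c)$ and $g(x_c,y_{c'})$ are both less than $g(x_{c'},y_{c'})=c'$, contrary to the hypothesis. This proves the claim.

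If $g(\cdot,0)$ is nonconstant, then it takes uncountably many values. So $g$ is constant on two full vertical segments, with different values. If $g(0,\cdot)$ were also nonconstant, then by symmetry $g$ would be constant on a full horizontal segment, which is impossible.
\end{proof}

\begin{proposition}\label{prop:split}
Let $V,V_1,\dots,V_r$ be subspaces that together span $\R^k$ and have piecewise convex leaves. Suppose that $V\cap V_i=0$ for all $i$, and put $V'=\sum V_i$. Then the preimage of each halfspace is invariant under translation by $V$ or under translation by $V'$. In particular, every wall crossing a $V$--leaf crosses every wall that crosses a $V'$--leaf.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:between}
\phi(x)\in[\phi(x+u),\phi(x+u')]\qquad\text{for all }x\in\R^k,\ u\in V,\ u'\in V_i.
\end{equation}
Fix $x$. If $u$ is small, then $\phi(x+u)$ lies in a convex piece of the $V$--leaf that contains $\phi(x)$, because the pieces are closed. The same holds for small $u'$. The median of the three points then lies in both leaves, so it equals $\phi(x)$. Thus \eqref{eq:between} holds when $u,u'$ are small in terms of $x$.

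Now take any $u,u'$, and let $h\colon M\to\R$ be a continuous median homomorphism. Lemma~\ref{lem:plane} applies to $g(s,t)=h\phi(x+su+tu')$. It shows that $h$ takes the same value at $\phi(x)$ and at the median of the three points.

To deduce \eqref{eq:between}, it remains to see that such maps $h$ separate any two points $a\ne b$. Let $\{c,c'\}$ be an edge of a cube of maximal dimension in $[a,b]$. Then $[c,c']$ has rank one, so it is isometric to an interval of $\R$. Its gate map separates $a$ from $b$.

Suppose that a wall crosses the $V$--leaf through $\phi(x)$. By \eqref{eq:between}, it crosses no $V_i$--leaf meeting that leaf. It therefore crosses the $V$--leaf through $\phi(x+u')$ for all $u'\in V_i$. Iterating, it crosses every $V$--leaf and no $V_i$--leaf, for any $i$. The preimages of its halfspaces are then $V'$--invariant. For any other wall they are $V$--invariant. The last statement follows because $V+V'=\R^k$.
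\end{proof}

\subsection{Turns and slices}

A \emph{turn} of a biLipschitz line $\gamma\subset M$ is a point with no convex neighbourhood in $\gamma$.

\begin{lemma}\label{lem:turns}
Let $\gamma$ be an $N$--piecewise convex biLipschitz line. It has fewer than $N$ turns, and a closed subarc with no turn in its interior is convex. No two walls that cross a convex subarc cross each other. At a turn there are convex subarcs $\alpha,\beta$, one on each side, such that every wall crossing $\alpha$ crosses every wall crossing $\beta$.
\end{lemma}

\begin{proof}
Convex sets are connected, so the pieces are subarcs. A convex arc has rank one, since the hull of a square is a product of two nontrivial connected sets. So its subarcs are convex, and $\gamma$ is a concatenation of at most $N$ convex arcs.

Let two consecutive convex arcs meet at $p$, and suppose that their union is not convex. There are then points $a$ and $b$, one on each arc, and a point $z\in[a,b]$ on neither. We have $p\in[a,b]$, because $\mu(p,a,b)$ lies on both arcs. Put $a'=\mu(p,a,z)$ and $b'=\mu(p,b,z)$. Then $p,a',z,b'$ form a square. So $p$ is a turn, and we can take $\alpha=[p,a']$ and $\beta=[p,b']$. At a junction that is not a turn, the two arcs can therefore be merged.
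\end{proof}

\begin{proposition}\label{prop:straight}
In the setting of Proposition~\ref{prop:split}, suppose that $\dim V=1$ and $\rk M\le k$. Then every $V$--leaf is convex.
\end{proposition}

\begin{proof}
By \ref{M3}, a $V'$--leaf is crossed by $k-1$ pairwise crossing walls. A turn of a $V$--leaf gives two walls that cross each other and that cross the $V$--leaf. By Proposition~\ref{prop:split}, we would have $k+1$ pairwise crossing walls.
\end{proof}

\begin{lemma}\label{lem:slice}
Suppose that all $W$--leaves are convex. Put $Q=\phi(W)$ and $o=\phi(0)$. The map sending $z\in\R^k/W$ to the point of its leaf nearest to $o$ is a biLipschitz embedding in $Q^\perp$, called the \emph{slice} of $\phi$. The image of $\phi$ is the product of $Q$ with the image of the slice, and $\rk Q^\perp\le\rk M-\dim W$. If the $V$--leaves of $\phi$ are $N$--piecewise convex, then so are the $(V+W)/W$--leaves of the slice.
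\end{lemma}

\begin{proof}
The gate map from one $W$--leaf to another is continuous and at finite distance from the identification given by translation. By Brouwer's theorem it is onto, so the leaves are parallel. By \ref{M2}, the slice is induced by $\pi_{Q^\perp}\phi$, and the distance between two of its points is the distance between the corresponding leaves. The rank bound follows from \ref{M3}. The last statement holds because gate maps preserve convexity and leaves are closed.
\end{proof}

\section{Returning from the cone}\label{sec:back}

Here we show that, for branching sets, convexity in all asymptotic cones implies uniform coarse convexity. We use a limit in which bounded errors disappear but nothing is rescaled.

Let $Y^\flat$ be the set of sequences in $Y$, where sequences at bounded distance are identified. By the definition of a coarse median, each finite subset of $Y^\flat$ lies in a homomorphic image of a finite median algebra of rank at most $n$. So $Y^\flat$ is a median algebra of rank at most $n$.

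A sequence of subsets $A_j$ defines a subset $A^\flat$. Choosing worst points shows that $A^\flat$ is convex exactly when the $A_j$ are uniformly coarsely convex. Likewise, two sequences define the same subset exactly when their Hausdorff distances are bounded. Given basepoints and scales $\lambda_j\to\infty$, the points at distance $O(\lambda_j)$ from the basepoints form a convex subset of $Y^\flat$. It maps homomorphically onto the asymptotic cone, taking convex sets to convex sets.

Call $K\subset Y^\flat$ a \emph{block} if it is gated and its gate map is induced by a sequence of maps $\pi_j\colon Y\to Y$. The $\pi_j$ are then uniformly coarsely Lipschitz, again by choosing worst points. A nonempty finite intersection of blocks is a block. So is a finite union of blocks that is convex, by applying \eqref{eq:gate} to the gates of $x$ on the individual blocks.

\begin{lemma}\label{lem:blocks}
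There is $N=N(q,\kappa,Y)$ such that if $H_j\subset X_j$ are $(\kappa,\rho)$--branching and $f_j\colon X_j\to Y$ are $q$--quasiisometric embeddings, then $(f_jH_j)^\flat$ is a union of at most $N$ blocks. The ultralimit of $(f_jH_j)$ in any asymptotic cone is $N$--piecewise convex.
\end{lemma}

\begin{proof}
The second statement follows from the first by taking closures. By Definition~\ref{def:branching}, $(f_jH_j)^\flat$ is the intersection of at most $\kappa$ sets $F^\flat$, each defined by a sequence of uniform $n$--quasiflats. So it suffices to treat one such $F^\flat$.

Apply Theorem~\ref{thm:quasiflats}, and call a sequence of panels \emph{thick} if it has $n$ factors whose lengths tend to infinity. The thick panels cover $F^\flat$. Indeed, otherwise the images of balls of radius $R_j\to\infty$ in $\R^n$ would lie uniformly near the other panels. But these contain only $O(R_j^{n-1})$ separated points in a ball of radius $O(R_j)$.

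A thick panel gives an injective homomorphism $\psi$ from a product of $n$ nontrivial linear orders to $Y^\flat$. We show that its image $P$ is convex (compare \cite[Prop.~6.7]{BBP1}). Any two points of the domain lie in a box with nontrivial sides. Let $u$ be a corner of this box, with adjacent corners $u_i$. The hull of the image of the box is $\prod_i[\psi u,\psi u_i]$. Each factor is linearly ordered, since $\rk Y^\flat\le n$. So it is enough to show that every $z\in[\psi u,\psi u_i]$ lies in $\psi[u,u_i]$.

For $t\in[u,u_i]$, put $m(t)=\mu(\psi u,z,\psi t)\in\{z,\psi t\}$. On representatives, the function $d(m(t),\psi t)-d(m(t),z)$ is uniformly coarsely Lipschitz. It is bounded above at $u$ and bounded below at $u_i$, so it is bounded at some $t$. One of its two terms is always bounded, so at this $t$ both are. Hence $z=\psi t$.

Finally, fix $p\in P$. For $z\in Y^\flat$, the points $\mu(z,p,a)$ with $a\in P$ all lie within $O(d(z,p)+1)$ of $p$. So the gate of $z$ on $P$ is $\mu(z,\psi u,\psi u')$, where $u,u'$ are opposite corners of a sufficiently large box. This can be chosen termwise, so $P$ is a block.
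\end{proof}

\begin{proposition}\label{prop:back}
Let $A_j\subset Y$ be uniformly coarsely connected, and suppose that $A^\flat$ is a finite union of blocks $K_i$. If the ultralimit of $(A_j)$ is convex in every asymptotic cone, then $A^\flat$ is convex, and hence is a block.
\end{proposition}

\begin{proof}
Suppose that $a,b\in A^\flat$ and $z\in[a,b]\ssm A^\flat$. Let $\pi_i$ be the gate map of $K_i$. Choose a finite set $S\supset\{a,b,z\}$ that meets every nonempty $K_i\cap K_l$, including those with $i=l$. Let $\Pi\subset\Hull S$ be the finite subalgebra generated by $S$ and the sets $\pi_i(S)$. For $x\in\Hull S$ we have $\pi_i(x)\in\Hull\pi_i(S)\subset K_i$, so $\pi_i(x)$ is the gate of $x$ on $\Hull\pi_i(S)$. By \eqref{eq:gate}, $\pi_i(\Pi)\subset\Pi$.

In the CAT(0) cube complex with vertex set $\Pi$, consider the union of the convex subcomplexes spanned by the sets $K_i\cap\Pi$. It is connected, because the $A_j$ are uniformly coarsely connected. It contains $a$ and $b$ but not $z$, so it is not convex, and hence not locally convex. Thus there is a vertex $p$, with neighbours $y_1,\dots,y_r$ spanning a cube, such that each $[p,y_t]$ lies in some $K_i$, but no $K_i$ contains all of them. So if $p\in K_i$, then $\pi_i(y_t)=p$ for some $t$.

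Choose $\lambda_j\to\infty$ negligible compared with all $d(p,y_t)$, and with all $d(p,\pi_ip)$ for which $p\notin K_i$. Projecting a geodesic to $[p,y_t]$ gives a point $x_t\in[p,y_t]$ at distance $\lambda_j+O(1)$ from $p$. Let $x$ be the gate of the far corner of the cube on $\Hull\{p,x_1,\dots,x_r\}$. Then $\mu(p,x_t,x)=x_t$ for all $t$.

Pass to the cone with basepoint $p$ and scale $\lambda_j$, where $x_t\ne p$. The blocks not containing $p$ disappear. If $p\in K_i$, then for some $t$ we have $\mu(p,x_t,y)=p$ for all $y\in K_i$. So the image of $x$ is not in the image of any $K_i$. But it is in the hull of the images of $p,x_1,\dots,x_r\in A^\flat$, a contradiction.
\end{proof}

Next, let $g_j\colon\R^k\to Y$ be uniform quasiisometric embeddings. A $V$--leaf in $Y^\flat$ is a set $(g_j(x_j+V))^\flat$, for any sequence $(x_j)$.

\begin{lemma}\label{lem:sum}
Suppose that $V_1,\dots,V_r$ span $\R^k$ and that all their leaves are blocks. Then $E=(g_j\R^k)^\flat$ is convex. If the $V_i$ are the coordinate axes, then the $g_j$ are also uniformly quasimedian.
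\end{lemma}

\begin{proof}
The gate map between two $V_i$--leaves is represented by uniformly coarsely Lipschitz maps $V_i\to V_i$, each at finite distance from the identity. Approximating by continuous maps and using Brouwer's theorem, these are uniformly coarsely onto. So all $V_i$--leaves are parallel.

Let $z\in\Hull E$ and $z_0\in E$. Inductively, let $z_i$ be the gate of $z$ on the $V_i$--leaf through $z_{i-1}$. A wall separating $z$ from $z_r$ separates $z$ from each of these leaves. By parallelism it crosses no leaf at all, so it does not cross $E$. This is impossible for $z\in\Hull E$, so $z=z_r\in E$.

Now let the $V_i$ be the axes. Take $s<u<t$ on an axis-parallel line. The path $\mu(g_js,g_jt,g_j(\cdot))$ joins $g_js$ to $g_jt$ and stays uniformly near the image of the line, so it passes uniformly near $g_ju$. Hence the limit map is monotone on each such line. Leaves in different directions meet in at most one point, so a wall crossing $E$ crosses the leaves of exactly one direction. The preimages of its halfspaces are therefore halfspaces. It follows that the limit map is a median homomorphism.
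\end{proof}

\section{The branching theorems}\label{sec:main}

We first convert coarse convexity into CAT(0) flats. This uses two facts about finite-dimensional CAT(0) cube complexes. A coarsely convex subset is uniformly Hausdorff-close to its hull \cite[Lem.~6.3]{BBP1}, and such a complex contains a biinfinite geodesic if it is quasiisometric to a line \cite[Prop.~6.8]{BBP1}. The induction follows that of \cite[Prop.~4.3]{BBP1}.

\begin{lemma}\label{lem:flats}
Let $Y$ be a finite-dimensional CAT(0) cube complex, and let $g\colon\R^k\to Y$ be a $q$--quasiisometric embedding. Let $V_1\subset\dots\subset V_k=\R^k$ be a full flag such that every $g(x+V_i)$ is $q$--coarsely convex. Then $g(\R^k)$ is within Hausdorff distance $D=D(q,k,\dim Y)$ of a flat $\gamma_1\times\dots\times\gamma_k$.

If moreover $g$ is $q$--quasimedian and the flag is the standard one, then $g$ is $D$--close to a product of quasiisometries $\R\to\gamma_i$.
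\end{lemma}

\begin{proof}
By the two facts, each $g(x+V_1)$ is uniformly close to a geodesic. These geodesics are parallel, so they are transverse to the same hyperplanes. Any other hyperplane of their hull contains one of them or separates two of them, and so it crosses all the transverse ones. The hull therefore splits as $B\times Y'$, with each geodesic in a fibre $B\times\{y\}$. The factor $B$ is uniformly close to a geodesic $\gamma_1$, by coarse convexity.

Projection to $Y'$ induces a uniform quasiisometric embedding $g'\colon\R^k/V_1\to Y'$, which satisfies the hypotheses for the quotient flag. The image of $g$ is uniformly close to the product of $\gamma_1$ with the image of $g'$. We conclude by induction.

If $g$ is quasimedian, then so is $g'$. Let $e_1$ be the first basis vector. For large $T$, the point $g(x_1e_1)$ is uniformly close to $\mu(g(-Te_1),g(Te_1),g(x))$, whose $B$--coordinate is uniformly close to that of $g(x)$. So the $B$--coordinate of $g(x)$ coarsely depends only on $x_1$.
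\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
In Theorem~\ref{A} all axis-parallel lines are pinned, so we need only prove Theorem~\ref{B}.

Consider a sequence of $(\kappa,\rho)$--pinned sets and of $q$--quasiisometric embeddings into $Y$. We may assume that the coordinate subspaces in Definition~\ref{def:pinned} are the same for all terms. In any cone where the images have nonempty ultralimit, the ambient quasiflats give a biLipschitz embedding of $\R^n$. By Lemma~\ref{lem:blocks}, the subspaces that branch have piecewise convex leaves. By Proposition~\ref{prop:straight}, the ultralimit of the images is convex. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:back}, the images define a block of $Y^\flat$.

If no constant $D$ existed, there would be a sequence of maps $f_je_j$ as in the theorem with $f_je_j$ not $j$--straight. This contradicts Lemma~\ref{lem:sum}. The same applies to all coordinate subflats, so Lemma~\ref{lem:flats} gives the statement about cube complexes.

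Suppose that $\dim Y=n$. Apply the first step of the proof of Lemma~\ref{lem:flats} to the $n$--quasiflat around a pinned line. The factor $Y'$ contains an $(n-1)$--quasiflat, so $\dim B=1$. Each $\gamma_i$ is therefore singular, that is, it has a one-dimensional hull, and the flat is singular. Finally, $D$ is independent of $Y$, because a wedge of $n$--dimensional CAT(0) cube complexes is again one.
\end{proof}

\begin{remark}\label{rem:compare}
Let $X$ be an $n$--dimensional CAT(0) cube complex. Its $n$--flats are convex subcomplexes, and any two meet in a box. So a nonempty intersection $H$ of $n$--flats is an intersection of at most $2n+1$ of them, say $F_l$. Moreover $\bigcap F_l^{+R}\subset H^{+R\sqrt n}$ \cite[Lem.~5.4]{BBP1}. Thus branching flats in the sense of \cite{BBP1} are uniformly branching in our sense. Branch-complemented geodesics are pinned, with constants depending only on $n$ and the coarse density. In Theorem~\ref{A}, the Hausdorff distance from the image to a flat can afterwards be bounded independently of that density, by \cite[Thm~7.6]{BBP1}.
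\end{remark}

\section{Right-angled Artin groups}\label{sec:raag}

Let $\Gamma$ be a finite graph with clique number $n$, and put $U(w)=\{v:w\preceq v\}$. Maximal cliques are saturated. If $C$ is a clique, then $\bigcup_{w\in C}U(w)$ is a saturated clique.

\begin{lemma}\label{lem:U}
If $w$ lies in an $n$--clique $K$, then the translates of $F_{U(w)}$ are uniformly branching.
\end{lemma}

\begin{proof}
For $u\notin K$ we have $A_K\cap uA_Ku^{-1}=A_{K\cap\st(u)}$. Hence $A_{U(w)}$ is the intersection of $A_K$ with the undistorted copies $uA_Ku^{-1}$ of $\mathbb Z^n$, for $u\in\st(w)\ssm K$. In a finitely generated group, the $R$--neighbourhoods of finitely many subgroups intersect within a finite neighbourhood of the intersection of the subgroups \cite[Lem.~2.2]{MSW}.
\end{proof}

A sequence of $q$--quasiisometric embeddings $X_\Gamma\to Y$ and a scaling sequence give compatible biLipschitz embeddings $\phi_C\colon\R^C\to M$ of the flats $F_C$ in one asymptotic cone of $Y$. We call this family a \emph{limit}. Precomposing the embeddings with group elements recentres a limit at any point of any $\R^C$. We abbreviate $\R^C$--leaf to $C$--leaf. By Lemmas~\ref{lem:U} and~\ref{lem:blocks}, if $w$ lies in an $n$--clique, then all $U(w)$--leaves are $N$--piecewise convex, where $N$ is the same for all limits.

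\subsection{Consistent cubes}

The next proposition chooses one direction for each vertex, in a way that works for all cliques at once.

A pseudometric $\delta\le d$ on a median space is \emph{additive} if $\delta(x,y)=\delta(x,z)+\delta(z,y)$ whenever $z\in[x,y]$. Such a $\delta$ agrees on opposite sides of a square, so on a convex product it is the sum of its restrictions to the factors. Additive pseudometrics pass to ultralimits.

\begin{definition}
Let $\Delta$ be a finite preordered set, with $U(w)$ and saturation defined as above. A \emph{system} on $\Delta$ is a finite family of biLipschitz embeddings $\phi_C\colon\R^C\to M_C$, where the sets $C$ are saturated, may repeat, and cover $\Delta$. Each median space $M_C$ carries a list of additive pseudometrics, indexed by one finite set and including $d$. We require that:
\begin{enumerate}[label=(\roman*)]
\item for some $N$, all $U(w)$--leaves of $\phi_C$ with $w\in C$ are $N$--piecewise convex;
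\item $\phi_C$ and $\phi_{C'}$ induce the same list of pseudometrics on $\R^{C\cap C'}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cubes}
Given a system, there are numbers $\delta_w\ge0$, for each $w\in\Delta$ and each $\delta$ in the list, with $d_w>0$ and the following property. For every $C$ and $\eta>0$, there are points $x_S\in\phi_C(\R^C)$, indexed by the subsets $S\subset C$, such that
\[
\Big|\delta(x_S,x_T)-\sum_{w\in S\triangle T}\delta_w\Big|<\eta\qquad\text{for all }S,T\text{ and }\delta.
\]
\end{proposition}

\begin{proof}
We induct on $|\Delta|$. Let $c$ be a maximal equivalence class of the preorder, so that $U(w)=c$ for $w\in c$. Each $C$ contains $c$ or is disjoint from it.

Let $\psi\colon\R^c\to M_C$ parametrise a $c$--leaf. It is $\ell$--biLipschitz for a uniform $\ell$. Let $K_1,\dots,K_N$ be the preimages of its convex pieces. Given $R$, put $R_1=R$ and $R_{m+1}=R+(\ell^2+1)R_m$. We claim that an $R_m$--ball covered by $m$ of the $K_i$ contains an $R$--ball lying in one of them.

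Indeed, consider an $R_{m+1}$--ball covered by $K_1,\dots,K_{m+1}$, and its concentric ball $B$ of radius $R+\ell^2R_m$. If some point of $B$ is further than $R_m$ from $K_1$, then induction applies to the $R_m$--ball around it. Otherwise the gate map to $\psi(K_1)$ induces a continuous map $B\to K_1$ that moves points by at most $\ell^2R_m$. By Brouwer's theorem, $K_1$ contains the concentric $R$--ball. This proves the claim.

Enumerate a countable dense family of $c$--leaves in the maps $\phi_C$ with $C\supset c$. By repeated use of the claim, there are $y_j\in\R^c$ such that each of the first $j$ leaves sends $B(y_j,j)$ into a single convex piece. For $C\supset c$, let $\phi'_C$ be the ultralimit of the maps $\phi_C(y_j+\cdot)$, without rescaling. It satisfies (i). The chosen $c$--leaves of $\phi'_C$ are convex, and hence all are, by continuity. Replace $\phi_C$ by the slice of $\phi'_C$, defined on $\R^{C\ssm c}$. Leave the maps with $C\cap c=\varnothing$ unchanged.

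The result is a system on $\Delta\ssm c$. Condition (i) follows from Lemma~\ref{lem:slice}. Condition (ii) holds when $C$ and $C'$ both contain $c$, because the slice is defined by nearest points. Suppose that only $C$ contains $c$. Then $C\cap C'$ is a union of sets $U(w)$ disjoint from $c$. By Proposition~\ref{prop:split}, $\phi_C$ and $\phi'_C$ are product maps on $\R^c\times\R^{C\cap C'}$. So neither translating nor slicing changes the pseudometrics on $\R^{C\cap C'}$.

By (ii), the leaf $Q=\phi'_C(\R^c)$, with its pseudometrics, does not depend on $C\supset c$. It contains a $|c|$--cube by \ref{M3}. Let $\delta_w$, for $w\in c$, be the $\delta$--lengths of its edges, and obtain the other numbers by induction. The image of $\phi'_C$ is the product of $Q$ with the image of the slice, so it contains the required points. Finite subsets of it are approximated arbitrarily well in the image of $\phi_C$.
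\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Given an embedding in $Y_1\times\dots\times Y_k$, take a limit. The cone is a product $M_1\times\dots\times M_k$, and the metrics $\delta^i$ of the factors are additive, with sum $d$. The saturated cliques form a system. Apply Proposition~\ref{prop:cubes}, and colour each $w$ by some $i$ with $\delta^i_w>0$. A clique of $m$ vertices of colour $i$ gives an isometrically embedded $\ell^1$--cube $\{0,1\}^m$, with positive side lengths, in an ultralimit of $M_i$. So $m\le n_i$.

Conversely, given a partition, collapse all hyperplanes of $X_\Gamma$ whose labels are outside the $i$th set. This gives a CAT(0) cube complex of dimension at most $n_i$, and $X_\Gamma$ embeds $\ell^1$--isometrically in the product of these complexes. The last statement follows because geodesic hyperbolic spaces are coarse median of rank at most one.
\end{proof}

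\subsection{Rigid flats}

Let $v$ be a vertex that is not bendable. It lies in an $n$--clique, for otherwise $I=\varnothing$ would do. No other vertex $v'$ has the same star, for otherwise $I=\{v'\}$ would do. Hence $W=U(v)\ssm\{v\}$ is saturated.

\begin{proposition}\label{prop:key}
If the $W$--leaves are convex in every limit, then so are the $U(v)$--leaves.
\end{proposition}

\begin{proof}
Let $\Delta$ be the union of the $n$--cliques containing $v$. We consider all saturated cliques $C$ with $U(v)\subset C\subset\Delta$. Slicing a limit along $W$ gives maps $\psi_C\colon\R^{C\ssm W}\to M'$ into a single median space with $\rk M'\le n-|W|$. For $z$ in one of the finitely many spaces $\R^{C\ssm U(v)}$, let $\gamma_z$ be the $N$--piecewise convex line $t\mapsto\psi_C(t,z)$, where $t$ is the $v$--coordinate. We must show that these lines have no turns. Suppose otherwise. We shall find a set $I$ showing that $v$ is bendable.

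\smallskip\noindent\emph{A stable turn.}
Choose the limit so that $\gamma_0$ has as many turns as possible. By recentring, no $\gamma_z$ has more. A limit of convex arcs is convex, so for small $z$ the line $\gamma_z$ has a turn near each turn of $\gamma_0$. By maximality it has no others.

Fix a turn of $\gamma_0$, with short arcs $\alpha_0,\beta_0$ as in Lemma~\ref{lem:turns}. For small $z$, the corresponding part of $\gamma_z$ is a concatenation of two convex arcs $\alpha_z,\beta_z$, which converge to $\alpha_0,\beta_0$ as $z\to0$. From now on, $z$ is small.

Choose a segment $Q_\alpha$ in the interior of $\alpha_0$, with an endpoint $a_0=\gamma_0(t_0)$. Let $H_\alpha=Q_\alpha^\perp$ be the fibre through $a_0$. The gates on $\alpha_0$ of the endpoints of $\alpha_z$ lie on either side of $Q_\alpha$. So every wall crossing $Q_\alpha$ crosses $\alpha_z$, and $\alpha_z$ contains a parallel of $Q_\alpha$. A wall crossing $H_\alpha$ crosses the walls of $Q_\alpha$, and therefore does not cross $\alpha_z$. Thus $\alpha_z$ meets $H_\alpha$ in a single point $a(z)$, which is its nearest point to $a_0$. Define $Q_\beta$, $H_\beta$ and $b(z)$ in the same way.

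\smallskip\noindent\emph{A tree pseudometric.}
Let $\pi$ be the gate map to $H_\beta$, and put $\delta(x,y)=d(x,y)-d(\pi x,\pi y)$. This is an additive pseudometric. Call a wall \emph{red} if it crosses $H_\alpha$ but not $H_\beta$. On $H_\alpha$, the pseudometric $\delta$ measures the red walls that separate two points, by \ref{M4}. We establish three facts.

(a) \emph{On the points $a(z)$, the pseudometric $\delta$ satisfies the four-point condition of a tree.} For a red wall $h$, let $h^+$ be the halfspace missing $H_\beta$. Suppose that $a(z)\in h^+$. Then $\alpha_z\subset h^+$ and $b(z)\notin h^+$, so $h$ crosses $\beta_z$. No two crossing walls both cross $\beta_z$. So if red walls $h,h'$ cross, then no $a(z)$ lies in $h^+\cap h'^+$. The red walls therefore induce pairwise noncrossing partitions of the set of points $a(z)$, which proves (a).

(b) \emph{We have $\rk\pi(H_\alpha)\le n-|W|-2$.} A wall crossing $\pi(H_\alpha)$ crosses both $H_\alpha$ and $H_\beta$. So it crosses all walls of $Q_\alpha$ and of $Q_\beta$, and these two families cross each other.

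(c) \emph{If $w\in\Delta$ and $w\not\preceq v$, then $\delta(a(z),a(z'))=0$ for $z,z'\in\R^{U(w)\ssm W}$.} A wall separating $a(z)$ from $a(z')$ crosses neither $\alpha_z$ nor $\alpha_{z'}$, so it separates $\gamma_z(t_0)$ from $\gamma_{z'}(t_0)$. Apply Proposition~\ref{prop:split} to $\psi_C$ for $C=U(v)\cup U(w)$, noting that $v\notin U(w)$. It shows that the wall crosses neither $\gamma_z$ nor $\gamma_{z'}$. So it separates $b(z)$ from $b(z')$, and is not red.

\smallskip\noindent\emph{The set $I$.}
Rescale the maps $\psi_C$ by $j$ around $(t_0,0)$, and take the ultralimit. All lines in the $v$--direction are now convex, and the slices along $v$ are the rescaled limits of $z\mapsto a(z)$. By Lemma~\ref{lem:slice}, these slices form a system on $\Delta\ssm U(v)$, with the list $(d,\delta)$. Apply Proposition~\ref{prop:cubes}, and put $I=\{w:\delta_w>0\}$.

Two adjacent vertices of $I$ would lie in a common $C$ and give approximate $\ell^1$--rectangles for $\delta$, contrary to (a). By (c), every $w\in I$ satisfies $w\preceq v$. Finally, suppose that an $n$--clique $K\ni v$ misses $I$. Then $\delta_w=0<d_w$ for all $n-|W|-1$ vertices of $K\ssm U(v)$. Applying $\pi$, we find a cube of that dimension in an ultralimit of rescaled copies of $\pi(H_\alpha)$, contrary to (b). So $v$ is bendable, a contradiction.
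\end{proof}

\begin{proof}[Proof of rigidity in Theorem~\ref{C}]
(1) Let $C$ be saturated with no bendable vertex. We prove uniform coarse convexity by induction on $|C|$. For $v\in C$, the inductive hypothesis applies to $U(v)\ssm\{v\}$, so Proposition~\ref{prop:key} makes the $U(v)$--leaves convex in all limits. By Lemmas~\ref{lem:U} and~\ref{lem:blocks} and Proposition~\ref{prop:back}, the corresponding leaves in $Y^\flat$ are blocks. As $C=\bigcup_{v\in C}U(v)$, Lemma~\ref{lem:sum} completes the induction.

Since $\preceq$ is a partial order on $C$, there is a chain of saturated subsets of $C$ that grows by one vertex at a time. Lemma~\ref{lem:flats} applies to the corresponding flag.

(2) An $n$--flat $F$ is a product $\gamma_1\times\dots\times\gamma_n$ of edge paths. Let $S_i$ be the set of labels on $\gamma_i$. Choosing one label from each $S_i$ always gives an $n$--clique. So no $S_i$ contains an edge, and a translate of $F$ lies in the product of the trees $X_{S_i}$. Let $C$ be the union of those $S_i$ that are singletons. These are the labels of the standard geodesics in $F$. The set $C$ is an intersection of $n$--cliques, so it is saturated. By (1), the parallels of $F_C$ have uniformly coarsely convex images.

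If $|S_i|>1$, then through each vertex of $\gamma_i$ there is a line of $X_{S_i}$ that meets $\gamma_i$ nowhere else. Hence, whenever $|S_i|>1$, the subcomplexes of $F$ parallel to $F_C\times\gamma_i$ are intersections of $n$--flats. They are uniformly branching by Remark~\ref{rem:compare}.

In any cone, slice along $F_C$. We obtain an embedding of $\R^{n-|C|}$ in a median space of rank at most $n-|C|$, with piecewise convex coordinate lines. These lines are convex by Proposition~\ref{prop:straight}. So the parallels of $F_C\times\gamma_i$ give blocks, by Proposition~\ref{prop:back}. We conclude with Lemmas~\ref{lem:sum} and~\ref{lem:flats}, extending the flag for $C$ by one $\gamma_i$ at a time.
\end{proof}

\subsection{Flexible flats}

Flat rigidity is known to fail for the product of a tree and a line \cite[\S2]{Bo2}. We show how to perform such a deformation inside one parallel set of $X_\Gamma$.

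Fix a vertex $v$, and put $P=X_{\st(v)}\subset X_\Gamma$. Call a hyperplane \emph{internal} if it crosses $P$ and its label $w$ satisfies $w\preceq v$. Its carrier then lies in $P$. So it crosses no halfspace that is disjoint from $P$. Let $\sigma\colon X_\Gamma\to X'$ collapse some set of internal hyperplanes, and put $P'=\sigma(P)$.

\begin{lemma}\label{lem:glue}
Let $B$ be a CAT(0) cube complex with $\dim B+\dim P'\le n$. Let $g\colon X_\Gamma^{(0)}\to B^{(0)}$ be constant on each halfspace disjoint from $P$. Then $(g,\sigma)$ takes values in an $\ell^1$--isometrically embedded CAT(0) subcomplex $Y\subset B\times X'$ that has dimension at most $n$ and contains $B\times P'$ as a convex subcomplex.
\end{lemma}

\begin{proof}
The halfspaces $\mathfrak h$ disjoint from $P$ correspond to the halfspaces of $X'$ disjoint from $P'$. Let $Y$ be spanned by the vertices $(y,x)$ such that $y=g(\mathfrak h)$ for every such $\mathfrak h$ containing $x$.

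This vertex set is closed under medians, since a halfspace containing the median of three points contains two of them. It is connected, since $x$ can be moved along a geodesic to its gate on $P'$. So $Y$ is an isometrically embedded CAT(0) cube complex. A cube of $Y$ with an edge in the $B$--direction lies in $B\times P'$, and every other cube lies in a copy of $X'$.
\end{proof}

\begin{proof}[Proof of flexibility in Theorem~\ref{C}]
After a translation, we may assume that the relevant standard geodesic passes through $1$. In each of two cases, we find an embedding $f$ and pairs of points of $f(F)$ whose CAT(0) midpoints are arbitrarily far from $f(F)$. Then $f(F)$ is not Hausdorff-close to any flat. Let $s\colon X_\Gamma\to\R$ be the gate map to the standard $v$--line through $1$.

Suppose first that $F$ contains the $v$--line and that $v$ is bendable, with set $I$. Let $\sigma$ collapse the internal hyperplanes with labels in $I\cup\{v\}$. Then $\dim P'\le n-2$, because $I$ meets every $n$--clique containing $v$. The internal hyperplanes with labels in $I$ are pairwise disjoint, so they are dual to a tree $T$. Let $\tau\colon X_\Gamma\to T$ be the quotient map. Then $(s,\tau,\sigma)$ is an $\ell^1$--isometric embedding.

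Attach a new ray to $T$ at $o=\tau(1)$, obtaining a tree $T^+$. For $t\in T$ and $r\ge0$, write $t+r$ for the point at distance $r$ from $t$ towards the end of this ray. Define $\beta\colon\R\times T\to T^+\times T^+$ by
\[
\beta(r,t)=\begin{cases}(t+r,\,t)&\text{if }r\ge0,\\ (t,\,t+|r|)&\text{if }r\le0.\end{cases}
\]
This map is Lipschitz. We recover $r$ as a difference of Busemann functions, and then $t$ as one of the two coordinates, so $\beta$ is a biLipschitz embedding. Lemma~\ref{lem:glue}, with $g=\beta(s,\tau)$, gives a quasiisometric embedding $f\colon X_\Gamma\to Y$. The midpoint of $f(v^r)$ and $f(v^{-r})$ has both tree coordinates equal to $o+\frac r2$. It is far from $f(X_\Gamma)$, every point of which has a coordinate in $T$.

Now suppose that $F=F_C$, where $w\in C$, $v\notin C$ and $w\preceq v$. Let $\sigma$ collapse the internal hyperplanes labelled $v$, so that $\dim P'\le n-1$. Let $t\colon X_\Gamma\to\R$ be the gate map to the $w$--line through $1$, which factors through $\sigma$. Lemma~\ref{lem:glue}, with $B=\R$ and $g=s+|t|$, gives a quasiisometric embedding $f$. On $F_C\subset P$ it is $x\mapsto(|t(x)|,\sigma(x))$. The midpoint of $f(w^r)$ and $f(w^{-r})$ is $(r,\sigma(1))$, which is at $\ell^1$--distance at least $r$ from $f(F_C)$.

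In both cases $Y$ contains an $n$--quasiflat, so $\dim Y=n$.
\end{proof}

\section{Non-uniform branching}\label{sec:example}

When the dimension exceeds the rank, two flats can meet in exactly a line and yet stay close for a long time. Intersections then need not commute with ultralimits, as is assumed in the proof of \cite[Cor.~9.13]{BBP1}. The following example shows that this matters. By Remark~\ref{rem:compare}, the problem does not arise for $n$--dimensional domains such as right-angled Artin groups.

\begin{proposition}\label{prop:example}
There is a locally finite $3$--dimensional CAT(0) cube complex $X$ of asymptotic rank two, with a directionally branch-complemented $2$--flat $F$, and a quasiisometry $f$ from $X$ to a CAT(0) square complex, such that $f(F)$ is not Hausdorff-close to any flat.
\end{proposition}

\begin{proof}
Put $S=\{\pm100^{2j}:j\ge0\}$ and $S'=\{\pm100^{2j+1}:j\ge0\}$. For each integer $l\notin S$, let $s<l<s'$ be the neighbouring elements of $S$. Attach rectangles $[s,l]\times[0,1]$ and $[l,s']\times[0,1]$ to $\R$ along their bottom sides, and attach rays at their corners $(s,1)$ and $(s',1)$. Doing this for all $l$ gives a CAT(0) square complex $\Lambda$. For each $l$, the two rays and the two diagonals ending at $l$ form a geodesic that meets $\R$ only at $l$. Define $\Lambda'$ in the same way from $S'$.

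Let $X$ be the union of $\Lambda\times\R$ and $\R\times\Lambda'$, glued along $F=\R^2$. The lines $x=l$ with $l\notin S$, and $y=l$ with $l\notin S'$, are intersections of two flats. So $F$ is directionally branch-complemented. Collapsing the rectangles gives a quasiisometry from $X$ to a complex $X_0$. It consists of $F$ with half-planes attached along the lines $x=c$ for $c\in S$, and $y=c$ for $c\in S'$.

Let $Q$ be the complex of five quadrants obtained from $\R^2$ by replacing the first quadrant with an upper half-plane. Define $g\colon F\to Q$ to be the identity off the first quadrant, and on it put
\[
g(x,y)=\big(x-y+\min(x,y)\,\theta(\max(x,y)),\ \min(x,y)\big).
\]
Here $\theta$ equals $1$ on $[0,1]$ and at the positive points of $S$, equals $-1$ at the positive points of $S'$, and is affine in $\log m$ between these points. Since $|m\theta'(m)|<\frac12$, the first coordinate of $g$ has derivative in $[\frac12,\frac32]$ with respect to $x-y$ when $\min(x,y)$ is fixed. So $g$ is a biLipschitz homeomorphism.

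For positive $c\in S$, the line $x=c$ is sent to an edge path with a single right-angled turn, at $(c,c)$. For positive $c\in S'$, the line $y=c$ is sent to an edge path with a single turn, at $(-c,c)$. For negative $c$ the images are straight.

For each half-plane of $X_0$, attach a complex to $Q$ along the image of its boundary line. Use a half-plane if that path is straight, and a fan of three quadrants if it turns. Call the result $Y$. It is contractible. Each vertex link in $Q$ is a cycle of length at least four, and we have only added arcs of length two between vertices at distance two, and arcs of length three between adjacent vertices. So $Y$ is CAT(0).

The map $g$ extends over the half-planes with uniform biLipschitz constants, giving a biLipschitz homeomorphism $X_0\to Y$. In particular, $X$ has asymptotic rank two. The five quadrants of $Q$ determine five arcs of length $\frac\pi2$ in the Tits boundary of $Y$, with disjoint interiors. These do not fit in the boundary of a $2$--flat.
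\end{proof}

\begin{thebibliography}{BBP3}\footnotesize
\bibitem[BBP1]{BBP1} S.~Bader, O.~Bensaid, H.~Petyt. From branching quasiflats to flats in CAT(0) cube complexes. arXiv:2605.10248.
\bibitem[BBP2]{BBP2} S.~Bader, O.~Bensaid, H.~Petyt. Quasiisometric embeddings between right-angled Artin groups: rigidity. arXiv:2605.12300.
\bibitem[BBP3]{BBP3} S.~Bader, O.~Bensaid, H.~Petyt. Quasiisometric embeddings of right-angled Artin groups into products. arXiv:2610.37824.
\bibitem[BHS]{BHS} J.~Behrstock, M.~Hagen, A.~Sisto. Quasiflats in hierarchically hyperbolic spaces. \emph{Duke Math. J.} 170 (2021).
\bibitem[BKS]{BKS} M.~Bestvina, B.~Kleiner, M.~Sageev. Quasiflats in CAT(0) 2-complexes. \emph{Algebr. Geom. Topol.} 16 (2016).
\bibitem[Bo1]{Bo1} B.~H.~Bowditch. Coarse median spaces and groups. \emph{Pacific J. Math.} 261 (2013).
\bibitem[Bo2]{Bo2} B.~H.~Bowditch. Quasi-isometric maps between direct products of hyperbolic spaces. \emph{Internat. J. Algebra Comput.} 26 (2016).
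\bibitem[Bo3]{Bo3} B.~H.~Bowditch. Large-scale rigidity properties of the mapping class groups. \emph{Pacific J. Math.} 293 (2018).
\bibitem[Bo4]{Bo4} B.~H.~Bowditch. Quasiflats in coarse median spaces. Preprint, University of Warwick.
\bibitem[Bo5]{Bo5} B.~H.~Bowditch. \emph{Median algebras}. Book manuscript, University of Warwick.
\bibitem[CDH]{CDH} I.~Chatterji, C.~Dru\c{t}u, F.~Haglund. Kazhdan and Haagerup properties from the median viewpoint. \emph{Adv. Math.} 225 (2010).
\bibitem[EF]{EF} A.~Eskin, B.~Farb. Quasi-flats and rigidity in higher rank symmetric spaces. \emph{J. Amer. Math. Soc.} 10 (1997).
\bibitem[FW]{FW} D.~Fisher, K.~Whyte. Quasi-isometric embeddings of symmetric spaces. \emph{Geom. Topol.} 22 (2018).
\bibitem[Hu]{Hu} J.~Huang. Top-dimensional quasiflats in CAT(0) cube complexes. \emph{Geom. Topol.} 21 (2017).
\bibitem[KL]{KL} B.~Kleiner, B.~Leeb. Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings. \emph{Publ. Math. IH\'ES} 86 (1997).
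\bibitem[MP]{MP} Z.~Munro, H.~Petyt. Coarse obstructions to cocompact cubulation. arXiv:2407.09275.
\bibitem[MSW]{MSW} L.~Mosher, M.~Sageev, K.~Whyte. Quasi-actions on trees II: finite depth Bass--Serre trees. \emph{Mem. Amer. Math. Soc.} 214 (2011).
\end{thebibliography}

\end{document}
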